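\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\Cdef}{C_{\mathrm{def}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{The adjoint representation of a Lie algebroid by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arias Abad and Crainic that the adjoint representation up to homotopy of a Lie algebroid is independent of the connection and computes deformation cohomology. The deformation complex lies in the mapping cone of the anchor on Chevalley--Eilenberg cochains. A connection defines a square-zero operator $\theta$ on this cone, and the adjoint representation is the conjugate of the deformation complex by $1+\theta$. The curvature and Bianchi identities are consequences.
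\end{abstract}

\section{Introduction}

The sections of a Lie algebroid $A$ over $M$ act by Lie brackets on the complex $\rho:\Gamma(A)\to\X(M)$. This action is flat, but it is not $C^\infty(M)$-linear in the acting section. A connection $\nabla$ on $A$ restores linearity at the expense of flatness. Arias Abad and Crainic \cite{AC} showed that the outcome is a representation up to homotopy, with structure operator
\[ D_\nabla=\rho+d_{\nabla^{\bas}}+R^{\bas}_\nabla. \]
Their main theorem \cite[Theorem 3.11]{AC} says that different connections give naturally isomorphic representations, and that the cohomology is the deformation cohomology of Crainic and Moerdijk \cite{CM}.

Our purpose is to deduce all of this, including $D_\nabla^2=0$, from the identity
\begin{equation}\label{main}
D_\nabla=(1+\theta)(d+\rho)(1-\theta),\qquad \theta(\alpha)X=\nabla_X\alpha,\qquad \theta^2=0.
\end{equation}
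Here $d$ is the Chevalley--Eilenberg differential of the Lie algebra $\Gamma(A)$, and $d+\rho$ is the operator whose formula defines the deformation differential. The identity is proved by multiplying out. It holds on all $\mathbb R$-multilinear cochains, and $1+\theta$ carries the deformation cochains onto the tensorial ones.

Let us explain what is taken from earlier work. The flat action on $A\to TM$ is due to Evens, Lu and Weinstein \cite{ELW}. The closest source is Crainic's note \cite{Cr} (see also \cite{CF}). It introduces $\theta$, writes the basic connection as the flat action corrected by the commutator of $\theta$ with $\rho$, and computes the effect of such a correction on the curvature. The splitting of deformation cochains by a connection is \cite[Lemma 1]{CM}, and the isomorphisms we obtain are those of \cite{AC}. Gauge transformations by tensorial $1$-forms relate the decompositions of a VB-algebroid in the work of Gracia-Saz and Mehta \cite{GM}. Obtaining the adjoint representation by splitting an intrinsic complex is also a known idea \cite{Me,CMS,GG}; for a recent description of that complex through jets, see \cite{Ob}. The step taken here is to use the non-tensorial $\theta$ itself as a gauge transformation, on a space that contains both complexes of the theorem.

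This removes several verifications. The proof in \cite{AC} establishes the curvature and Bianchi identities by calculation, exhibits the map between two connections, and then compares $D_\nabla$ with the deformation differential on module generators. The shortest other proof known to us goes through vector fields on the graded manifold $A[1]$ \cite{Me,JMP,CL}. There $D_\nabla^2=0$ and independence of $\nabla$ are formal, as they are here. However, one has to identify deformation cochains with derivations of $\Omega(A)$ compatibly with the differentials \cite[\S2.5]{CM}. One must then decompose the module of derivations and compute the commutators of $d_A$ with its generators, in order to recognize $D_\nabla$. The argument below needs no second model of the deformation complex and no reduction to generators. Its only outside input is the Chevalley--Eilenberg complex with its cup product.

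Section \ref{prelim} contains the definitions. Section \ref{adjoint} proves (\ref{main}) and deduces the theorem. The signs in the product rule are checked in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Cochains and representations}

Fix a Lie algebroid $A$ over $M$ with anchor $\rho$. We write $\ad$ for the graded vector bundle with $A$ in degree $0$ and $TM$ in degree $1$, and $V=\Gamma(A)\oplus\X(M)$ for its space of sections. Since the anchor preserves brackets, the formulas
\[ L_\alpha\beta=[\alpha,\beta],\qquad L_\alpha X=[\rho(\alpha),X] \]
make $V$ a module over the Lie algebra $\Gamma(A)$. Let $\E$ be the graded algebra of $C^\infty(M)$-linear endomorphisms of $V$. It is a $\Gamma(A)$-module under $T\mapsto[L_\alpha,T]$, and $\rho$ is an invariant element of $\E^1$.

For a $\Gamma(A)$-module $W$, let $C^p(W)$ be the space of alternating $\mathbb R$-multilinear maps $\Gamma(A)^p\to W$, with the Chevalley--Eilenberg differential
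\begin{align*}
(d\eta)(\alpha_0,\dots,\alpha_p)={}&\sum_i(-1)^i\,\alpha_i\cdot\eta(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_p)\\
&+\sum_{i<j}(-1)^{i+j}\eta([\alpha_i,\alpha_j],\alpha_0,\dots,\widehat{\alpha_i},\dots,\widehat{\alpha_j},\dots,\alpha_p).
\end{align*}
We grade $C(V)$ and $C(\E)$ by total degree, so that
\[ C(V)^k=C^k(\Gamma(A))\oplus C^{k-1}(\X(M)). \]
The \emph{tensorial}, that is $C^\infty(M)$-multilinear, cochains in $C(V)$ form the space $\Omega(A;\ad)$.

The product of $T\in C^p(\E^i)$ with $\eta\in C^q(V)$ or $\eta\in C^q(\E)$ is the sum over $(p,q)$-shuffles
\begin{equation}\label{product}
(T\eta)(\alpha_1,\dots,\alpha_{p+q})=(-1)^{qi}\sum_\tau \mathrm{sgn}(\tau)\,
T(\alpha_{\tau(1)},\dots,\alpha_{\tau(p)})\,\eta(\alpha_{\tau(p+1)},\dots,\alpha_{\tau(p+q)}),
\end{equation}
with the same sign as in \cite{AC}. It is associative, and
\begin{equation}\label{leibniz}
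d(T\eta)=d(T)\eta+(-1)^{p+i}\,T\,d\eta .
\end{equation}
We regard elements of $C(\E)$ as operators on $C(V)$. These operators are linear, in the graded sense, over the algebra $\Omega(A)=\Gamma(\Lambda A^*)$. For example, the $0$-cochain $\rho$ sends $c\in C^k(\Gamma(A))$ to $(-1)^k\rho\circ c$. As $d(\rho)=0$ and $\rho^2=0$, rule (\ref{leibniz}) gives
\[ (d+\rho)^2=0. \]
The complex $(C(V),d+\rho)$ is the mapping cone of the anchor.

\begin{definition}
A \emph{representation up to homotopy} of $A$ on a graded vector bundle $E$ is a degree one operator $D$ on $\Omega(A;E)=\Gamma(\Lambda A^*\otimes E)$ such that $D^2=0$ and
\[ D(\omega\eta)=d_A(\omega)\eta+(-1)^k\omega D(\eta),\qquad \omega\in\Omega^k(A), \]
where $d_A$ is the De Rham differential of $A$. Its cohomology is written $H^\bullet(A;E)$. A \emph{morphism} is an $\Omega(A)$-linear cochain map of degree zero.
\end{definition}

\subsection{Deformation cohomology}

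\begin{definition}[\cite{CM}]
The space $\Cdef^k(A)$ consists of the pairs $(c,\sigma)$, with $c\in C^k(\Gamma(A))$ and $\sigma\in\Omega^{k-1}(A;TM)$, such that
\begin{equation}\label{symbol}
c(\alpha_1,\dots,f\alpha_k)=f\,c(\alpha_1,\dots,\alpha_k)+\sigma(\alpha_1,\dots,\alpha_{k-1})(f)\,\alpha_k
\end{equation}
for all $f\in C^\infty(M)$. One calls $\sigma$ the \emph{symbol} of $c$. In degree zero, $\Cdef^0(A)=\Gamma(A)$. The differential is
\[ \delta(c,\sigma)=\big(dc,\ d\sigma+(-1)^{k+1}\rho\circ c\big), \]
and the cohomology is written $H^\bullet_{\mathrm{def}}(A)$.
\end{definition}

We embed $\Cdef(A)$ in $C(V)$ by $(c,\sigma)\mapsto(c,-\sigma)$. The formula for $\delta$ then reads
\begin{equation}\label{delta}
\delta=d+\rho .
\end{equation}
We shall not assume that $\delta$ preserves $\Cdef(A)$; this will come out of the proof.

\subsection{Basic connections and the basic curvature}

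\begin{definition}
The \emph{basic connections} and the \emph{basic curvature} of a connection $\nabla$ on the vector bundle $A$ are
\[ \nabla^{\bas}_\alpha\beta=[\alpha,\beta]+\nabla_{\rho(\beta)}\alpha,\qquad
\nabla^{\bas}_\alpha X=[\rho(\alpha),X]+\rho(\nabla_X\alpha), \]
\[ R^{\bas}_\nabla(\alpha,\beta)X=\nabla_X[\alpha,\beta]-[\nabla_X\alpha,\beta]-[\alpha,\nabla_X\beta]
-\nabla_{\nabla^{\bas}_\beta X}\alpha+\nabla_{\nabla^{\bas}_\alpha X}\beta. \]
We put $D_\nabla=\rho+d_{\nabla^{\bas}}+R^{\bas}_\nabla$, where $d_{\nabla^{\bas}}$ is given by the formula for $d$ with $\nabla^{\bas}_\alpha$ in place of $L_\alpha$.
\end{definition}

For completeness, we check that these objects are tensorial. Replacing $\alpha$ by $f\alpha$ in $\nabla^{\bas}_\alpha$ produces the extra terms $\mp\rho(\beta)(f)\alpha$ and $\mp X(f)\rho(\alpha)$, which cancel in pairs. So $\nabla^{\bas}$ is an $A$-connection on $\ad$. Replacing $X$ by $fX$ in $R^{\bas}_\nabla$ produces $\pm\rho(\beta)(f)\nabla_X\alpha$ and $\mp\rho(\alpha)(f)\nabla_X\beta$, which also cancel in pairs. Finally,
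\[ R^{\bas}_\nabla(\alpha,\beta)X=\big([\nabla_X,L_\alpha]-L_{\nabla_X\alpha}+\nabla_{\nabla^{\bas}_\alpha X}\big)\beta-\nabla_{\nabla^{\bas}_\beta X}\alpha, \]
and the operator in parentheses has symbol $[X,\rho(\alpha)]-\rho(\nabla_X\alpha)+\nabla^{\bas}_\alpha X=0$. Thus $R^{\bas}_\nabla$ is $C^\infty(M)$-linear in $\beta$ and, being antisymmetric, in $\alpha$.

Hence $D_\nabla$, which is defined on all of $C(V)$, is the sum of the Koszul operator of an $A$-connection and two tensors of total degree one. In particular it preserves $\Omega(A;\ad)$ and obeys the derivation rule there.

\section{The adjoint representation}\label{adjoint}

\subsection{The connection as a gauge transformation}

We view a connection $\nabla$ on $A$ as the cochain
\[ \theta\in C^1(\E^{-1}),\qquad \theta(\alpha)X=\nabla_X\alpha,\qquad \theta(\alpha)\beta=0, \]
of total degree zero. As an operator, $\theta$ takes values in $C(\Gamma(A))$. This subspace is preserved by $d$ and annihilated by $\theta$. Therefore, for the cochain $\theta'$ of any connection $\nabla'$,
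\begin{equation}\label{nil}
\theta'\theta=0,\qquad \theta\circ d\circ\theta=0 .
\end{equation}
In particular, $1+\theta$ is an automorphism of $C(V)$ with inverse $1-\theta$.

\begin{proposition}\label{conj}
The automorphism $1+\theta$ has the following properties.
\begin{enumerate}
\item It maps $\Cdef(A)$ onto $\Omega(A;\ad)$.
\item It conjugates $d+\rho$ into $D_\nabla$, that is, $(1+\theta)(d+\rho)(1-\theta)=D_\nabla$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(c,-\sigma)\in C(V)^k$ we have $(1+\theta)(c,-\sigma)=(c-\theta\sigma,-\sigma)$, where
\[ (\theta\sigma)(\alpha_1,\dots,\alpha_k)=\sum_{i=1}^k(-1)^{k-i}\,\nabla_{\sigma(\alpha_1,\dots,\widehat{\alpha_i},\dots,\alpha_k)}\alpha_i . \]
Both spaces in (1) require $\sigma$ to be tensorial, so assume that it is. The terms with $i<k$ are then $C^\infty(M)$-linear in $\alpha_k$, and the last term shows that $\theta\sigma$ has symbol $\sigma$. Thus $c$ satisfies (\ref{symbol}) exactly when $c-\theta\sigma$ is $C^\infty(M)$-linear in its last argument, hence in all of them. This proves (1).

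By (\ref{leibniz}), $d\circ\theta-\theta\circ d=d(\theta)$. Multiplying out and using (\ref{nil}), we get
\[ (1+\theta)(d+\rho)(1-\theta)=\rho+(d+\theta\rho-\rho\theta)-\big(d(\theta)+\theta\rho\theta\big). \]
By (\ref{product}), $\theta\rho-\rho\theta$ is the $1$-cochain $\alpha\mapsto\theta(\alpha)\circ\rho+\rho\circ\theta(\alpha)$. Adding it to $d$ replaces $L_\alpha$ by
\[ L_\alpha+\theta(\alpha)\circ\rho+\rho\circ\theta(\alpha)=\nabla^{\bas}_\alpha , \]
so the middle term is $d_{\nabla^{\bas}}$. The $2$-cochain $d(\theta)+\theta\rho\theta$ takes on $(\alpha,\beta)$ the value
\begin{align*}
&[L_\alpha,\theta(\beta)]-[L_\beta,\theta(\alpha)]-\theta([\alpha,\beta])+\theta(\alpha)\circ\rho\circ\theta(\beta)-\theta(\beta)\circ\rho\circ\theta(\alpha)\\
&\qquad=-\theta([\alpha,\beta])-L_\beta\circ\theta(\alpha)+L_\alpha\circ\theta(\beta)+\theta(\alpha)\circ\nabla^{\bas}_\beta-\theta(\beta)\circ\nabla^{\bas}_\alpha .
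\end{align*}
Applied to a vector field $X$, this is $-R^{\bas}_\nabla(\alpha,\beta)X$, term by term. This proves (2).
\end{proof}

\subsection{The comparison with the deformation complex}

\begin{theorem}[Arias Abad--Crainic]\label{thm}
Let $A$ be a Lie algebroid.
\begin{enumerate}
\item For each connection $\nabla$ on $A$, the operator $D_\nabla$ is a representation up to homotopy on $\ad$, denoted $\ad_\nabla$.
\item The map $\Psi_\nabla(c,\sigma)=(c-\theta\sigma,-\sigma)$ is an isomorphism of complexes from $(\Cdef(A),\delta)$ to $(\Omega(A;\ad),D_\nabla)$. Consequently,
\[ H^\bullet(A;\ad_\nabla)\cong H^\bullet_{\mathrm{def}}(A). \]
\item For any two connections, the tensor $(\theta'-\theta)(\alpha)X=\nabla'_X\alpha-\nabla_X\alpha$ defines an isomorphism of representations up to homotopy
\[ \Phi_{\nabla',\nabla}=1+\theta'-\theta:\ \ad_\nabla\longrightarrow\ad_{\nabla'} . \]
These isomorphisms are natural:
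\[ \Phi_{\nabla,\nabla}=1,\qquad \Phi_{\nabla'',\nabla'}\Phi_{\nabla',\nabla}=\Phi_{\nabla'',\nabla},\qquad \Phi_{\nabla',\nabla}\Psi_\nabla=\Psi_{\nabla'} . \]
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $D_\nabla$ is conjugate to $d+\rho$, so it squares to zero. This gives (1).

The map $\Psi_\nabla$ is the restriction of $1+\theta$ to $\Cdef(A)$. By Proposition \ref{conj} and (\ref{delta}), it is a bijection onto $\Omega(A;\ad)$, and $\delta=\Psi_\nabla^{-1}D_\nabla\Psi_\nabla$. This gives (2), and also shows that $\delta$ preserves $\Cdef(A)$.

By (\ref{nil}),
\[ \Psi_{\nabla'}\Psi_\nabla^{-1}=(1+\theta')(1-\theta)=\Phi_{\nabla',\nabla}. \]
The left side is an isomorphism of complexes, and the right side is $\Omega(A)$-linear. The three naturality relations are read off from the left side.
\end{proof}

The identities of \cite[Proposition 2.11]{AC}, which precede the theorem there, now follow from it.

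\begin{corollary}
The basic connections commute with $\rho$. Their curvatures are $-R^{\bas}_\nabla\circ\rho$ on $A$ and $-\rho\circ R^{\bas}_\nabla$ on $TM$. Moreover, $d_{\nabla^{\bas}}(R^{\bas}_\nabla)=0$.
\end{corollary}

\begin{proof}
These are the components of $D_\nabla^2=0$ which raise the form degree by one, two and three, respectively.
\end{proof}

\begin{remark}
No local frames were used. The same proof therefore applies to any real Lie--Rinehart algebra $(R,\mathfrak l)$ equipped with a connection $\mathrm{Der}(R)\times\mathfrak l\to\mathfrak l$, if forms are understood as alternating $R$-multilinear maps. The module $\mathfrak l$ need not be projective or finitely generated.
\end{remark}

\appendix
\section{Appendix: the graded setting}

We use the following classical facts about cochains on a Lie algebra of any dimension (see e.g.\ \cite[Chapter 1]{Fu}). One has $d^2=0$. An equivariant bilinear pairing of modules induces, by the signed sum over shuffles, a cup product satisfying
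\[ d(u\cup v)=du\cup v+(-1)^p\,u\cup dv \]
for $u$ a $p$-cochain. The cup product is associative when the pairings are. For a scalar-valued form, it is graded commutative with any cochain whose values are $C^\infty(M)$-linear operators.

Formula (\ref{product}) says that $T\eta=(-1)^{qi}\,T\cup\eta$, for the composition and evaluation pairings of $\E$ and $V$. Hence
\[ d(T\eta)=(-1)^{qi}\,dT\cup\eta+(-1)^{qi+p}\,T\cup d\eta=d(T)\eta+(-1)^{p+i}\,T\,d\eta, \]
which is (\ref{leibniz}). For $T'\in C^{p'}(\E^{i'})$, both $(TT')\eta$ and $T(T'\eta)$ equal $(-1)^{p'i+qi+qi'}\,T\cup T'\cup\eta$. For $\omega\in\Omega^r(A)$, moving $\omega$ past $T$ gives $T(\omega\eta)=(-1)^{r(p+i)}\omega\,(T\eta)$.

\end{document}
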